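\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of optimal enhanced dissipation and mixing\\
for alternating piecewise linear shears on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgindi, Liss and Mattingly proved that two alternating piecewise linear
shears of large amplitude dissipate a passive scalar on the optimal timescale
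$|\log\nu|$. We give a short, self-contained proof. It rests on one inequality
for integrals of the scalar over line segments and applies directly to the
advection-diffusion equation. It covers every real amplitude $\alpha\ge16$ and
also yields exponential mixing, uniformly in the diffusivity $\nu$.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Stirring a fluid creates fine filaments in a tracer, and diffusion erases fine
filaments quickly. On $\T^2=\R^2/\Z^2$ this process is modeled by
\begin{equation}\label{eq:AD}
\partial_t f+u\cdot\nabla f=\nu\Delta f,\qquad f|_{t=0}=f_0,
\end{equation}
where $u$ is a prescribed divergence-free velocity field and $\nu\ge0$.
Constants solve \eqref{eq:AD} and the mean is conserved, so we always take
$f_0$ to have mean zero. The energy identity and the Poincar\'e inequality give
\begin{equation}\label{eq:energy}
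\frac{\mathrm d}{\mathrm dt}\|f(t)\|_{L^2}^2=-2\nu\|\nabla f(t)\|_{L^2}^2,
\qquad \|f(t)\|_{L^2}\le e^{-\nu t}\|f_0\|_{L^2}.
\end{equation}
The question is how far a good choice of $u$ can improve the rate $\nu$.

\begin{definition}\label{def:ED}
We call $u$ {\bf dissipation enhancing} with rate function $\delta(\nu)$ if
$\delta(\nu)/\nu\to\infty$ as $\nu\to0$ and, for some $C\ge1$ independent of
$\nu$, every mean-zero $L^2$ solution of \eqref{eq:AD} obeys
$\|f(t)\|_{L^2}\le Ce^{-\delta(\nu)t}\|f_0\|_{L^2}$ for all $t\ge0$.
\end{definition}

Let $h$ be the $1$-periodic function equal to $|x-1/2|$ on $[0,1]$. Elgindi,
Liss and Mattingly \cite{ELM} studied the velocity field of period one in time
given by
\[
u_\alpha(t,x,y)=
\begin{cases}
(0,\,-2\alpha h(x)), & t\in[0,1/2),\\
(-2\alpha h(y),\,0), & t\in[1/2,1).
\end{cases}
\]
From now on $u=u_\alpha$. Their main theorem is \eqref{eq:main} below, for
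sufficiently large even integers $\alpha$ and with constants depending on
$\alpha$. We prove it in the following form.

\begin{theorem}\label{thm:ED}
There are absolute constants $C,c>0$ such that, for every real $\alpha\ge16$,
every $\nu\in(0,1/2]$, every mean-zero $f_0\in L^2$ and all $t\ge0$,
\begin{align}
\|f(t)\|_{L^2}&\le Ce^{-ct/|\log\nu|}\|f_0\|_{L^2},\label{eq:main}\\
\|f(t)\|_{L^2}&\le C\nu^{-1/4}e^{-ct}\|f_0\|_{L^2}.\label{eq:late}
\end{align}
In particular, $u_\alpha$ is dissipation enhancing with
$\delta(\nu)=c/|\log\nu|$. This order is optimal: every rate function for
$u_\alpha$ is $O(1/|\log\nu|)$ as $\nu\to0$.
\end{theorem}

The second theorem of \cite{ELM} says that $u_\alpha$ mixes exponentially fast.
It is the case $\nu=0$ of the next statement.

\begin{theorem}\label{thm:mix}
There are absolute constants $C,c>0$ such that, for every real $\alpha\ge16$,
every $\nu\in[0,1/2]$, all $f_0,\psi\in C^1(\T^2)$ with $f_0$ of mean zero, and
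all $t\ge0$,
\[
\left|\int_{\T^2}f(t)\,\psi\right|\le C\alpha\, e^{-ct}\|f_0\|_{C^1}\|\psi\|_{C^1}.
\]
\end{theorem}

\begin{remark}
The condition $\nu\le1/2$ only keeps $|\log\nu|$ away from zero; larger $\nu$
are covered by \eqref{eq:energy}. We have not optimized the threshold $16$, and
the constant $c$ given by the proof is extremely small.
\end{remark}

\subsection{Previous results}

\subsubsection{PDE literature}

Dissipation enhancing steady flows were characterized in \cite{CKRZ}. For a
Lipschitz flow, exponential mixing implies dissipation on the timescale
$|\log\nu|^2$ \cite{CZDE,FI}. The timescale $|\log\nu|$ was reached for
stochastic Navier--Stokes flows in \cite{BBPS}, by way of mixing estimates that
are uniform in $\nu$, and later for other random flows \cite{CIS,Melzi}. Liss
and Luan \cite{LL} prove uniform mixing for a single shear by following line
segments under the stochastic flow, a point of view that we share.

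\subsubsection{Chaotic dynamics literature}

Norms defined by integrating along curves were developed for Anosov maps by
Gou\"ezel and Liverani \cite{GL}, following \cite{BKL}, and for piecewise
hyperbolic maps by Demers and Liverani \cite{DL}. The quantities $A$ and $B$
used below are stripped-down versions of the strong stable and strong unstable
norms of \cite{DL}.

The work closest to ours is that of Liss and Mattingly \cite{LM}. For the same
shears, at $\nu=0$ and large $\alpha$, they adapt the norms of \cite{DL} and
prove that finitely many steps of the transfer operator contract. The idea of
using large $\alpha$ to obtain an outright contraction is thus already in
\cite{LM}. They expect their estimate to extend to pulsed diffusion, and remark
that uniform mixing for \eqref{eq:AD} itself seemed unclear. Coti Zelati,
Sorella and Villringer \cite{CZSV} use anisotropic spaces to construct a
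Lipschitz fast dynamo on $\T^3$, and they do treat diffusion acting
continuously in time. Our claim is the simplicity of the proof, and we claim no
priority for the uniformity in $\nu$.

\subsubsection{Comparison with existing works}

The proof in \cite{ELM} tracks generations of long and short segments under a
randomly kicked map. It then counts intersections of forward and backward
images, using the area formula and Jacobian estimates, to obtain a density
lower bound for a pulsed diffusion. A separate approximation argument returns
to \eqref{eq:AD}, and exponential mixing is deduced from the spectral theorem
of \cite{DL}.

None of these steps is needed here, and we only ever examine a single shear.
Compared with \cite{DL}, there are no test functions on the curves, no weak
norm and no compactness argument, and a segment is compared only with its own
vertical translates. Beyond energy estimates, the outside results we use are
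the Feynman--Kac formula, Doob's inequality and the Riesz--Thorin theorem.

\subsection{Discussion of the proof}

The two shears differ by an exchange of coordinates, so it is enough to iterate
one operator $P$. When $\nu=0$ it is $Pg(x,y)=g(y+\alpha h(x),x)$. We integrate
$g$ over segments of slope at most one. The number $A(g)$ measures the size of
these integrals, and $B(g)$ measures how they change when the segment is moved
vertically.

The map cuts a segment into at most three pieces and stretches each by a factor
of about $\alpha$, as in the complexity estimate of \cite{ELM}. It also shrinks
the vertical distance between parallel segments by that factor. Three of the
four coefficients in the resulting bounds for $A(Pg)$ and $B(Pg)$ are therefore
small. The fourth comes from segments that cross the whole torus. The vertical
translates of such a segment sweep out $\T^2$ exactly once, so for mean-zero
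$g$ its integral is at most $B(g)/2$. Hence $A+B$ contracts.

When $\nu>0$, each Brownian path again produces a shear. Its profile is exactly
linear except on intervals of length about $\sqrt\nu$ around the corners of
$h$. These intervals cost a multiple of $\nu^{1/4}\|g\|_\infty$. In return,
diffusion averages $g$ over horizontal segments, so that $A$ controls
$\|g\|_\infty$ in part. A weighted sum of $A+B$ and $\nu^{1/4}\|g\|_\infty$
then contracts. This last step combines Doeblin's splitting of a probability
law with a weighted norm, in the spirit of \cite{HM}.

\subsection{Outline of the article}

Section~\ref{sec:main} states the segment lemma and derives both theorems from
it. Section~\ref{sec:dyn} proves the segment lemma.

\section{Proof of Theorems~\ref{thm:ED} and~\ref{thm:mix}}\label{sec:main}

Throughout, $\alpha\ge16$, $\eps=\sqrt\nu$, and $C$ is an absolute constant that
may change from line to line. The letter $g$ denotes a bounded Borel function
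on $\T^2$, possibly complex valued, which we view as a periodic function on
$\R^2$. We write $\|g\|_\infty=\sup|g|$.

\subsection{Probabilistic preliminaries}

During the vertical shear, in the time variable $\tau=2t\in[0,1]$, equation
\eqref{eq:AD} reads
$\partial_\tau f=\alpha h(x)\partial_yf+\frac12\eps^2\Delta f$. Let $W$ be a
standard real Brownian motion and $Z$ an independent standard normal variable.
By the Feynman--Kac formula, the solution operator is
\begin{equation}\label{eq:S}
S_\tau g(x,y)=\EE\,g\big(x+\eps W_\tau,\;y+\varphi_\tau(x)+\eps\sqrt\tau Z\big),
\qquad
\varphi_\tau(x)=\alpha\int_0^\tau h(x+\eps W_s)\dee s.
\end{equation}
This is an average of compositions with area-preserving homeomorphisms of
$\T^2$. It therefore preserves the mean and does not increase any $L^q$ norm.

Let $Rg(x,y)=g(y,x)$. The horizontal shear has solution operator $RS_\tau R$.
With $P=S_1R$, induction on $n$ gives
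\begin{equation}\label{eq:iterate}
f\Big(\frac{n+\tau}2\Big)=R^nS_\tau R\,P^n(Rf_0),
\qquad n=0,1,2,\dots,\quad \tau\in[0,1].
\end{equation}
Write $\varphi=\varphi_1$. Averaging over $Z$ first, we find
\begin{equation}\label{eq:P}
Pg(x,y)=\EE\,(Gg)\big(y+\varphi(x),\;x+\eps W_1\big),
\qquad\text{where}\quad Gg(x,y)=\EE\,g(x+\eps Z,y).
\end{equation}
For $\eps>0$ the derivative of the density of $\eps Z$ has $L^1$ norm at most
$1/\eps$. Hence
\begin{equation}\label{eq:gauss}
|Gg(x+d,y)-Gg(x,y)|\le\min\{2,|d|/\eps\}\,\|g\|_\infty
\le(2|d|/\eps)^{1/2}\|g\|_\infty .
\end{equation}

\subsection{Segment lemma}

A \emph{line} will mean an affine function $\ell:\R\to\R$ with $|\ell'|\le1$.
For a line $\ell$ and a bounded interval $I\subset\R$, put
\[
g[I,\ell]=\int_Ig(x,\ell(x))\dee x.
\]
Let $A(g),B(g)\in[0,\infty]$ be the smallest constants such that
\begin{equation}\label{eq:AB}
\big|g[I,\ell]\big|\le A(g)\,|I|^{1/2},\qquad
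\big|g[I,\ell+d]-g[I,\ell]\big|\le B(g)\,|d|^{1/2}
\end{equation}
for all lines $\ell$, all intervals with $|I|\le1$, and all $|d|\le1$. Set
$N(g)=A(g)+B(g)$.

\begin{lemma}[Segment lemma]\label{lem:key}
For every $\eps\ge0$ and every mean-zero $g$,
\[
N(Pg)\le\tfrac78N(g)+15\sqrt\eps\,\|g\|_\infty .
\]
\end{lemma}

The proof is in Section~\ref{sec:dyn}. We first absorb the last term.

\begin{proposition}\label{prop:contract}
There are absolute constants $\eps_0\in(0,1/2)$ and $\Lambda\ge16$ with the
following property. Put $\theta=1-1/\Lambda$ and
$\|g\|_*=N(g)+\Lambda\sqrt\eps\,\|g\|_\infty$. If $0\le\eps\le\eps_0$ and $g$
has mean zero, then
\[
\|Pg\|_*\le\theta\|g\|_* .
\]
\end{proposition}

\begin{proof}
Let $K=2^{16}$ and $\eps_0=1/K$. Choose $p\in(0,1)$ so that the density of $Z$
is at least $p/K$ on $[0,K]$, and let $\Lambda=16/p$. The law of $Z$ is then
$p$ times the uniform law on $[0,K]$ plus $1-p$ times another probability law.
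For $0<\eps\le\eps_0$, the average of $g$ over a horizontal segment of length
$K\eps\le1$ has modulus at most $(K\eps)^{-1/2}A(g)$. By \eqref{eq:P},
\[
\sqrt\eps\,\|Pg\|_\infty\le\sqrt\eps\,\|Gg\|_\infty
\le\frac p{256}N(g)+(1-p)\sqrt\eps\,\|g\|_\infty ,
\]
and this is trivial for $\eps=0$. Multiply by $\Lambda$ and add
Lemma~\ref{lem:key} to obtain
\[
\|Pg\|_*\le\tfrac{15}{16}N(g)+(\Lambda-1)\sqrt\eps\,\|g\|_\infty
\le\theta\|g\|_* .\qedhere
\]
\end{proof}

If $\eps_0^2\le\nu\le1/2$, then \eqref{eq:late} and Theorem~\ref{thm:mix} follow
from \eqref{eq:energy} for any $c\le\eps_0^2$. In proving these two estimates we
may therefore assume $\eps\le\eps_0$.

\subsection{Enhanced dissipation}

\begin{proof}[Proof of Theorem~\ref{thm:ED}]
Let $g$ have mean zero. Clearly $A(Pg)\le\|g\|_\infty$, while \eqref{eq:P} and
\eqref{eq:gauss} give $B(Pg)\le(2/\eps)^{1/2}\|g\|_\infty$. Thus
$\|Pg\|_*\le C\eps^{-1/2}\|g\|_\infty$, and Proposition~\ref{prop:contract}
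yields
\[
\|P^ng\|_\infty\le\eps^{-1/2}\|P^ng\|_*\le C\eps^{-1}\theta^n\|g\|_\infty,
\qquad n\ge1.
\]
Consequently the operator $g\mapsto P^{2n}(g-\int g)$ has norm at most
$C\eps^{-1}\theta^{2n}$ on $L^\infty$. Its norm on $L^1$ is at most $2$. By the
Riesz--Thorin theorem, its norm on $L^2$ is at most the geometric mean of these
two bounds. Since $f(n)=RP^{2n}Rf_0$ by \eqref{eq:iterate}, we get
\[
\|f(n)\|_{L^2}\le C\nu^{-1/4}\theta^n\|f_0\|_{L^2}.
\]
As $\|f(t)\|_{L^2}$ is nonincreasing, \eqref{eq:late} follows.

Now let $\nu\in(0,1/2]$ and $\beta=\log2/|\log\nu|\in(0,1]$. By
\eqref{eq:energy} and \eqref{eq:late}, in which we may take $C\ge1$,
\[
\|f(t)\|_{L^2}\le\|f(t)\|_{L^2}^{\beta}\|f_0\|_{L^2}^{1-\beta}
\le2^{1/4}Ce^{-c\beta t}\|f_0\|_{L^2}.
\]
This is \eqref{eq:main}, after renaming the constants.

For optimality we use the standard argument indicated in \cite{ELM}. Take
$f_0=\sqrt2\sin2\pi x$. Since $|\nabla u_\alpha|\le2\alpha$, the $H^1$ energy
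estimate gives $\|\nabla f(t)\|_{L^2}\le2\pi e^{2\alpha t}$. Then
\eqref{eq:energy} gives $\|f(t)\|_{L^2}^2\ge1-2\nu e^{4\alpha t}$. For
$\nu\le1/8$ and $t=|\log\nu|/(8\alpha)$ this implies $\|f(t)\|_{L^2}\ge1/2$.
So any $C$ and $\delta$ as in Definition~\ref{def:ED} satisfy
$\delta(\nu)\le8\alpha\log(2C)/|\log\nu|$.
\end{proof}

\subsection{Exponential mixing}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Write $t=(n+\tau)/2$ with $\tau\in[0,1)$, and let $g=P^nRf_0$. Directly from
\eqref{eq:AB}, $\|Rf_0\|_*\le C\|f_0\|_{C^1}$. Hence
$A(g)\le C\theta^n\|f_0\|_{C^1}$ by Proposition~\ref{prop:contract}.

By \eqref{eq:iterate}, $\int f(t)\psi=\int g\tilde\psi$ with
$\tilde\psi=RS_\tau^*R^n\psi$. The adjoint $S_\tau^*$ is the average of
compositions with the inverses of the maps in \eqref{eq:S}, and these inverses
are $(1+\alpha)$-Lipschitz. Thus
$\|\tilde\psi\|_\infty+\operatorname{Lip}\tilde\psi\le C\alpha\|\psi\|_{C^1}$.
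Finally, the primitive $\int_0^xg(s,y)\dee s$ is bounded by $A(g)$ for
$0\le x\le1$. Integrating by parts in $x$ gives
\[
\left|\int_{\T^2}g\tilde\psi\right|
\le A(g)\big(\|\tilde\psi\|_\infty+\operatorname{Lip}\tilde\psi\big)
\le C\alpha\,\theta^n\|f_0\|_{C^1}\|\psi\|_{C^1}.\qedhere
\]
\end{proof}

\section{Dynamics estimates}\label{sec:dyn}

It remains to prove Lemma~\ref{lem:key}. In this section $g$ has mean zero, and
we abbreviate $A=A(g)$ and $B=B(g)$. We may assume that both are finite.

\subsection{One linear branch}

\begin{lemma}\label{lem:branch}
Let $I$ be a bounded interval, let $a,b,m\in\R$ with $|m|\ge15$, and set
\[
\Gamma(d)=\int_Ig(mx+a+d,\;x+b)\dee x.
\]
Then, for $|d|\le1$,
\[
|\Gamma(0)|\le\frac{|I|^{1/2}}{\sqrt{15}}A+\frac{|I|}2B,
\qquad
|\Gamma(d)-\Gamma(0)|\le
\left(\frac2{15}A+\frac{|I|+1/15}{\sqrt{15}}B\right)|d|^{1/2}.
\]
\end{lemma}

\begin{proof}
We claim that for every line $\ell$, every bounded interval $J$ and $|d|\le1$,
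\begin{align}
\big|g[J,\ell]\big|&\le A|J|^{1/2}+\tfrac12B|J|,\label{eq:a}\\
\big|g[J,\ell+d]-g[J,\ell]\big|&\le B(1+|J|)\,|d|^{1/2},\label{eq:b}\\
\big|g[J+d,\ell]-g[J,\ell]\big|&\le2A|d|^{1/2}.\label{eq:c}
\end{align}
If $|J|=1$, then $\int_{-1/2}^{1/2}g[J,\ell+s]\dee s=\int_{\T^2}g=0$, and so
\[
\big|g[J,\ell]\big|
=\left|\int_{-1/2}^{1/2}\big(g[J,\ell]-g[J,\ell+s]\big)\dee s\right|
\le B\int_{-1/2}^{1/2}|s|^{1/2}\dee s\le\tfrac12B.
\]
A general $J$ splits into $\lfloor|J|\rfloor$ unit intervals and a remainder of
length less than one. Using the last bound on the unit intervals and
\eqref{eq:AB} on the remainder gives \eqref{eq:a}. The same splitting gives
\eqref{eq:b}. The difference in \eqref{eq:c} is a difference of two integrals
over intervals of length $|d|$, one at each endpoint of $J$. This proves the
claim.

Now take $J=mI+a$ and $\ell(X)=b+(X-a)/m$, which is a line. The substitution
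$X=mx+a+d$ gives
\[
\Gamma(d)=\frac1{|m|}\,g\big[J+d,\;\ell-d/m\big],\qquad |J|=|m||I|.
\]
The bound on $\Gamma(0)$ follows from \eqref{eq:a}. By \eqref{eq:c} for the line
$\ell-d/m$ and \eqref{eq:b} for the shift $-d/m$,
\[
|\Gamma(d)-\Gamma(0)|\le
\frac1{|m|}\Big(2A|d|^{1/2}+B\big(1+|m||I|\big)|d/m|^{1/2}\Big),
\]
and the second bound follows because $|m|\ge15$.
\end{proof}

\subsection{Proof of the segment lemma}

The function $Gg$ is an average of translates of $g$, and the conditions
\eqref{eq:AB} are invariant under translation. So $Gg$ has mean zero,
$A(Gg)\le A$ and $B(Gg)\le B$. In particular, Lemma~\ref{lem:branch} holds for
$Gg$ with the same $A$ and $B$.

Fix a line $\ell$, an interval $I$ with $|I|\le1$, and $|d|\le1$. By
\eqref{eq:P},
\begin{equation}\label{eq:split}
(Pg)[I,\ell+d]
=\EE\int_I(Gg)\big(\ell(x)+\varphi(x)+d,\;x+\eps W_1\big)\dee x.
\end{equation}
For each Brownian path, set
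\[
r=\eps\max_{0\le s\le1}|W_s|,\qquad
I_0=\{x\in I:\operatorname{dist}(x,\tfrac12\Z)\le r\}.
\]

\emph{Away from the corners.} The set $I\setminus I_0$ is a disjoint union of at
most three intervals $I_j$, $j\ge1$, each lying between two consecutive points
of $\frac12\Z$. For $x\in I_j$, the whole path $x+\eps W_s$, $0\le s\le1$, stays
between the same two points, where $h$ is affine with slope $\pm1$. Hence
$\varphi$ is affine on $I_j$ with slope $\pm\alpha$, and $\ell+\varphi$ is
affine there with a slope $m$ satisfying $|m|\ge\alpha-1\ge15$. Thus
Lemma~\ref{lem:branch} applies to the integral over $I_j$ in \eqref{eq:split}.
When summing over $j\ge1$ we use
\[
\sum_j|I_j|\le|I|\le|I|^{1/2}\le1,\qquad \sum_j|I_j|^{1/2}\le(3|I|)^{1/2}.
\]

\emph{Near the corners.} Doob's inequality
$\EE\max_{s\le1}W_s^2\le4\,\EE W_1^2$ gives $\EE r\le2\eps$. Since
$|I_0|\le\min\{|I|,4r\}$, we have $\EE|I_0|\le\min\{|I|,8\eps\}$. The
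contribution of $I_0$ to $(Pg)[I,\ell]$ therefore has modulus at most
$(8\eps|I|)^{1/2}\|g\|_\infty$. By \eqref{eq:gauss}, its contribution to
$(Pg)[I,\ell+d]-(Pg)[I,\ell]$ has modulus at most
$8(2\eps|d|)^{1/2}\|g\|_\infty$. When $\eps=0$ the set $I_0$ is finite and
contributes nothing.

Adding the two parts, we obtain
\begin{align*}
A(Pg)&\le\frac1{\sqrt5}A+\frac12B+2\sqrt{2\eps}\,\|g\|_\infty,\\
B(Pg)&\le\frac25A+\frac6{5\sqrt{15}}B+8\sqrt{2\eps}\,\|g\|_\infty.
\end{align*}
Since $\frac1{\sqrt5}+\frac25<\frac78$, \ $\frac12+\frac6{5\sqrt{15}}<\frac78$
and $10\sqrt2<15$, the sum of these inequalities gives Lemma~\ref{lem:key}.
\qed

\phantomsection
\end{document}
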